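\documentclass[10pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}{\mathcal{FL}}
\newcommand{\hfl}{\widehat{\mathrm{HFL}}}
\newcommand{\spc}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tev}{\underline{\mathrm{ev}}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\CP}{\mathbb{C}P^2}

\title{Floer lasagna modules of simply connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

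\begin{document}

\begin{abstract}
We compute the Floer lasagna module $\fl(W,L)$ for every compact simply connected smooth $4$-manifold $W$ with connected or empty boundary and every link $L\subset\partial W$. For nonempty $L$, each homology class contributes a twisted link Floer homology group of $(\partial W,L)$, tensored with the symmetric algebra on $H_2(W;\F_2)$. It follows that $\fl(W,L)$ vanishes exactly when some $2$-sphere in $\partial W$ meets $L$ once. In all other cases with $b_2(W)>0$, it is infinite-dimensional in every homology class. We also obtain the formulas conjectured by Alishahi, Gorsky and Liu for $\CP$ and for traces of L-space knots, and we show that $\fl$ does not distinguish homeomorphic closed simply connected $4$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Morrison, Walker and Wedrich \cite{MWW22} extended Khovanov--Rozansky homology to links in the boundary of any $4$-manifold,\footnote{All $4$-manifolds are smooth, compact and oriented. We write $\F=\F_2$.} and Ren and Willis \cite{RW26} showed that the resulting skein lasagna modules detect exotic smooth structures. Chen \cite{Che22} carried out the construction for link Floer homology. His Floer lasagna module $\fl(W,L)$ has a Maslov grading $M$ and an Alexander grading $A$. It is a direct sum of pieces $\fl(W,L,\alpha)$, where $\alpha$ runs over the classes in $H_2(W,L)$ with boundary $[L]$. We write $\fl(W)$ when $L$ is empty, $U$ for a local unknot, $X_n(K)$ for the $n$-trace of a knot $K$, and $K_n\subset S^3_n(K)$ for the dual knot.

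The previous work on these modules is as follows.
\begin{itemize}
\item Chen \cite{Che22} gave a presentation of $\fl$ for \emph{$2$-handlebodies}, meaning $B^4$ with only $2$-handles attached. He proved a vanishing theorem for $S^2\times D^2$, and asked for the kernel and cokernel of the evaluation map $\fl(W,L)\to\hfl(\partial W,L)$.
\item McCulloch \cite{McC26} proved that $\dim\fl(X_{-n}(U))=\infty$ for $n>0$, and asked about negative L-space knots.
\item Alishahi, Gorsky and Liu \cite{AGL26} determined $\fl(W)$ for $S^2\times D^2$, for $\overline{\CP}$, and for sufficiently negative traces of mirrors of plumbed L-space knots. They conjectured formulas for $\CP$ and for the corresponding positive traces.
\item Zhu \cite{Zhu26} refined the evaluation map to maps $\ev_\s$ for $\s\in\spc(W)$, and proved that $\fl(W,U)\neq0$ if $W$ has a nonzero cobordism map on $\widehat{\mathrm{HF}}$. He showed that $\fl(X_n(K),K_n)\ne0$ unless $(K,n)=(U,0)$, and that this module is infinite-dimensional if $K$ is an L-space knot and $n\geq\max\{2g(K),1\}$.
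\end{itemize}

In this paper we determine the module for all simply connected $W$ with connected boundary $Y$. For a nonempty multi-based link $L\subset Y$, put
\[
\HH(W,L)=\bigoplus_{\s\in\spc(W)}\underline{\hfl}(Y,L,\s|_Y),\qquad \Sy(W)=\mathrm{Sym}^*H_2(W;\F).
\]
The underline denotes coefficients twisted by $\F[H_2(Y)]$, so it can be dropped when $b_1(Y)=0$. The extensions to $W$ of a $\spc$ structure on $Y$ form a torsor over $H_2(W)/H_2(Y)$. Hence $\HH(W,L)\cong\hfl(Y,L;\F[H_2(W)])$.

\begin{theorem}\label{main}
Let $W$ be a simply connected $4$-manifold with connected boundary $Y$, and let $L\subset Y$ be a nonempty multi-based link. For every class $\alpha$ there is an isomorphism
\[
\Theta:\fl(W,L,\alpha)\xrightarrow{\ \cong\ }\HH(W,L)\otimes\Sy(W).
\]
If $b_1(Y)=0$, the component of $\Theta$ in $\HH(W,L)\otimes\mathrm{Sym}^0$ is $\bigoplus_\s\ev_\s$.
\end{theorem}

Thus for $b_1(Y)=0$ the maps $\ev_\s$ are jointly surjective, and their common kernel is the part of positive polynomial degree. This answers Chen's question for these manifolds. For contractible $W$, evaluation is an isomorphism.

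To treat the empty link, let $Q$ be the derivation of $\Sy(W)$ with $Q(h)=h^2$ for $h\in H_2(W;\F)$. Let $\Phi$ be the endomorphism of $\HH(W,U)$ induced by the birth of a second unknot followed by the death of the first. It preserves the summands and has Maslov degree one, so it vanishes when $Y$ is an L-space.

\begin{theorem}\label{empty}
Let $W$ be as above. For every $\alpha\in H_2(W)$,
\[
\fl(W,\varnothing,\alpha)\cong\mathrm{coker}\bigl(\Phi+Q+\alpha:\HH(W,U)\otimes\Sy(W)\to\HH(W,U)\otimes\Sy(W)\bigr),
\]
where $\alpha$ acts by multiplication by its reduction modulo $2$. If $b_1(Y)=0$, then both here and in $\fl(W,U,\alpha)$, the classes coming from $\widehat{\mathrm{HF}}_d(Y,\s|_Y)\otimes\mathrm{Sym}^j$ have gradings
\begin{equation}\label{gradings}
M=d+j+1-\frac{c_1(\s)^2-2b_2(W)-3\sigma(W)}{4},\qquad A=\frac{\alpha\cdot\alpha-\langle c_1(\s),\alpha\rangle}{2}.
\end{equation}
\end{theorem}

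This includes closed manifolds, since by general position deleting a ball does not change $\fl(W)$. The first consequence is an exact criterion for vanishing.

\begin{corollary}\label{vanish}
Let $W$ be as above, let $L$ be any link, possibly empty, and fix $\alpha$. Then $\fl(W,L,\alpha)=0$ if and only if some embedded $2$-sphere in $Y$ meets $L$ transversely in a single point. If there is no such sphere and $b_2(W)>0$, then $\fl(W,L,\alpha)$ is infinite-dimensional.
\end{corollary}

\begin{corollary}\label{trace}
For every knot $K\subset S^3$, every integer $n$ and every class $\alpha$,
\[
\fl(X_n(K),K_n,\alpha)\cong\widehat{\mathrm{HFK}}(S^3_n(K),K_n)\otimes\F[t^{\pm1},x].
\]
This is infinite-dimensional unless $(K,n)=(U,0)$. The modules $\fl(X_n(K),U)$ and $\fl(X_n(K))$ are always infinite-dimensional in every class.
\end{corollary}

\begin{remark}
Corollary \ref{trace} replaces the lower bounds for traces in \cite{Zhu26} by a computation, with no hypothesis on the knot, the framing or the class. It answers \cite[Question 1.3]{McC26} and \cite[Question 6.7]{Zhu26}. Zhu's criterion for $\fl(W,U)\neq 0$ also applies to manifolds that are not simply connected, which our theorems do not cover.
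\end{remark}

Put $I_\alpha=\{0,2,4,\dots\}$ for odd $\alpha\in\Z$, and $I_\alpha=\{0,1,3,5,\dots\}$ for even $\alpha$.

\begin{corollary}\label{AGL}
If $S^3_n(K)$ is an L-space, then $\fl(X_n(K),\varnothing,\alpha)$ has a basis indexed by $(\s,j)\in\spc(X_n(K))\times I_\alpha$, with gradings \eqref{gradings}. In particular, $\fl(\CP,\varnothing,\alpha)$ has one basis element with
\[
M=2+j-\frac{c^2-1}{4},\qquad A=\frac{\alpha(\alpha-c)}{2}
\]
for each odd integer $c$ and each $j\in I_\alpha$. Conjectures 1.6 and 1.10 of \cite{AGL26} hold.
\end{corollary}

\begin{corollary}\label{exotic}
For a closed simply connected $4$-manifold $W$, the vector space $\fl(W)$, graded by $\alpha$, $M$ and $A$, depends only on the intersection form of $W$.
\end{corollary}

The main step is Theorem \ref{local}. It says that the $2$-handle cobordism map, although it is often zero, becomes an isomorphism after adding infinitely many pairs of parallel copies of the attaching link. The reason is that its cone is built from Floer complexes of the dual knots. There the added copies are meridians, and the map which adds them vanishes for degree reasons.

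\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec2} sets up twisted coefficients and some local cobordism maps. Section \ref{sec3} constructs a coaction of $\Sy(W)$ on the lasagna module and studies boundary sums. Section \ref{sec4} proves Theorem \ref{main} for $2$-handlebodies. Section \ref{sec5} passes to all simply connected manifolds and proves the remaining statements. Section \ref{sec6} lists open questions.

\section{Link Floer homology}\label{sec2}

We use multi-based links and decorated cobordisms as in \cite{Zem19a}. The dividing set must meet every component of a surface. By default a knot has two basepoints, a disk has one dividing arc, and an annulus has two dividing arcs joining its boundary circles. We write $U_n$ for the $n$-component unlink.

By \cite{Zem19a}, a decorated cobordism $(W,\Sigma)$ and $\s\in\spc(W)$ induce a map $F_\s$. It is a composite of elementary maps defined on Heegaard diagrams, it is invariant under isotopy, and it obeys the composition law. The same holds when variables are assigned to the basepoints and to the regions of $\Sigma$. By \cite{Zem19b}, $F_\s$ changes $\mathrm{gr}_{\mathbf w}$, when this is defined, by
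\begin{equation}\label{grw}
\frac{c_1(\s)^2-2\chi(W)-3\sigma(W)}4+\chi(\Sigma_{\mathbf w})-\frac{|\mathbf w_{\rm in}|+|\mathbf w_{\rm out}|}2 .
\end{equation}
If $S$ is a union of components of $\Sigma$, capped off by Seifert surfaces, then the total Alexander grading of the link components on $S$ changes by
\begin{equation}\label{grA}
\frac{\langle c_1(\s),[S]\rangle-[\Sigma]\cdot[S]}2+\frac{\chi(S_{\mathbf w})-\chi(S_{\mathbf z})}2 .
\end{equation}
We use the normalization $M=\mathrm{gr}_{\mathbf w}-(|\mathbf w|-1)/2$.

The group $V=\hfl(U_2)$ has a basis $T,B$ in Maslov gradings $0,-1$. The class $T$ is induced by two trivial disks. Capping off one component gives the map $\epsilon:V\to\F$ with $\epsilon(T)=0$ and $\epsilon(B)=1$. Hence the trivial annulus bounding $U_2$ induces $B$.

\subsection{Twisted coefficients}
We realize twisted coefficients inside Zemke's theory, so that no new functoriality theorem is needed. Let $R=\F[t_1^{\pm1},\dots,t_r^{\pm1}]$, and fix an auxiliary link $\eta=\eta_1\cup\dots\cup\eta_r$ in $Y$. Give $\eta_i$ a $\mathbf w$-basepoint $p_i$ and a $\mathbf z$-basepoint $q_i$.

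For a nonempty link $J\subset Y\setminus\eta$, take the complex of $J\cup\eta$ in which a curve has weight $\prod t_i^{n_{q_i}}$ and all other basepoints are \emph{blocked}, meaning that curves may not cover them. Call its homology $\widetilde H(Y,J)$. Let $\Phi_{p_i}$ be the basepoint action which counts disks covering $p_i$ once, and put
\[
H(Y,J)=\bigcap_i\ker\Phi_{p_i}\subset\widetilde H(Y,J).
\]
Both groups are functorial for cobordisms that are products near $\eta$. Indeed, such a cobordism map is defined with a variable at $p_i$, and differentiating in that variable shows that it commutes with $\Phi_{p_i}$.

\begin{lemma}\label{twist}
\begin{enumerate}
\item $H(Y,J)\cong\hfl(Y,J;R)$, where $h\in H_2(Y)$ acts on $R$ by $\prod t_i^{\eta_i\cdot h}$.
\item Setting all $t_i=1$ gives a map $H(Y,J)\to\hfl(Y,J)$ which commutes with these cobordism maps. For $Y=S^3$, it restricts to an isomorphism on the part where each $\eta_i$ has Alexander grading $\frac12\mathrm{lk}(\eta_i,J)$.
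\end{enumerate}
\end{lemma}

\begin{proof}
Erasing the points $q_i$ leaves a diagram for $J$ with free basepoints $p_i$. A periodic domain of class $h$ has $n_{q_i}=\eta_i\cdot h$, so our complex is the $R$-twisted complex of this diagram. Each free basepoint contributes a tensor factor $V$, on which $\Phi_{p_i}$ kills $T$ and sends $B$ to a unit multiple of $T$ \cite[Proposition 6.5]{OS08}. This proves (1).

When $t_i=1$, neither the differentials nor the elementary maps depend on the position of $q_i$. Moving $q_i$ next to $p_i$ in every diagram turns them into the maps for $J\sqcup U_r$. There the common kernel of the $\Phi_{p_i}$ is the image of $\hfl(Y,J)$ under the birth of $U_r$, and this birth commutes with the cobordisms. In $S^3$, the weighted complex has an Alexander multigrading from $\eta$ in which $t_i$ has degree $e_i$. So each graded piece maps isomorphically to the complex with $t_i=1$.
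\end{proof}

\subsection{Connected sums and dots}
The \emph{connected sum cobordism} from $(Y,J)\sqcup(S^3,J')$ to $(Y,J\#J')$ is a $1$-handle containing a band with one dividing arc along its core. The next lemma is a version of the results of \cite[Section 5]{Zem19c}.

\begin{lemma}\label{sum}
\begin{enumerate}
\item For links in $S^3$, this cobordism induces an isomorphism $\hfl(J)\otimes\hfl(J')\to\hfl(J\#J')$.
\item Suppose $J'=U\sqcup J''$, and the sum is taken along $U$ next to a basepoint $w$ of $J$. Draw the diagram of $J''$ inside the region of $w$. Then connected sum with a cycle $\theta$ for $J'$ is the map $\mathbf x\mapsto\mathbf x\otimes\theta$, with or without weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cobordism followed by its reverse consists of two products joined by a neck $(S^3,U)\times I$. Since $\hfl(S^3,U)=\F$, cutting and capping the neck does not change the map. So the composite is the identity. The two groups have equal dimension by the K\"unneth formula \cite{OS08}.

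(2) Decompose the cobordism so that the $\mathbf w$-basepoint of $U$ survives and ends up as $w$, and carry the diagram of $J''$ along in its region. This region is blocked, so each elementary map is tensored with the identity. Without $J''$, the composite is connected sum with the generator of $\hfl(U)$, which is the identity.
\end{proof}

\begin{definition}
Let $\gamma$ be an arc in the complement of a decorated surface, with its ends on the dividing set. A neighborhood of $\gamma$ is a ball which meets the surface in two trivial disks. To put a \emph{dot} along $\gamma$ is to delete this ball and label the resulting $(S^3,U_2)$ by $B$. This has the same effect as attaching a tube along $\gamma$.
\end{definition}

The name comes from reduced Khovanov homology, which agrees with $\hfl$ on unlinks \cite{JM18}. By the formula for $\epsilon$, adding a trivial sphere to a nonempty surface gives zero. Adding a trivial sphere dotted to the surface changes nothing.

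The following is a local form of Chen's vanishing theorem \cite[Theorem 1.2]{Che22}. See \cite{SZ24} for a related computation in Khovanov homology.

\begin{lemma}\label{belt}
Let $C$ be a component of $J$. Consider the cobordism which creates two oppositely oriented meridians of $C$ by the annulus between them, with a short dot from the annulus to $C\times I$. It induces zero on $\widetilde H(Y,J)$.
\end{lemma}

\begin{proof}
The map is connected sum with a class in $\hfl(H_+\#H_-)$, where $H_\pm$ are the two Hopf links. By \eqref{grw} and \eqref{grA}, the annulus and the dot each lower $M$ by one and preserve the total Alexander grading. So this class has $(M,A)=(-2,0)$. The groups $\hfl(H_+)$ and $\hfl(H_-)$ lie on the lines $M=A-1$ and $M=A$. Their tensor product lies on $M=A-1$, so the class is zero.
\end{proof}

\section{Floer lasagna modules}\label{sec3}

\begin{definition}[\cite{Che22}]
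A \emph{filling} of $(W,L)$ consists of disjoint input balls $B_i$ in the interior of $W$, a nonempty decorated surface in their complement from links $L_i\subset\partial B_i$ to $L$, and labels $v_i\in\hfl(\partial B_i,L_i)$. The module $\fl(W,L)$ is spanned by fillings, modulo isotopy, multilinearity and one further relation. This relation replaces the contents of any ball by a single input ball, labelled by the image of the old labels under the cobordism map.
\end{definition}

Applying the cobordism map $F_\s$ of the whole filling to its labels defines $\ev_\s:\fl(W,L)\to\hfl(\partial W,L)$, as in \cite[Section 3]{Zhu26}. From now on $W$ is simply connected. When $L$ is nonempty, we mark one of its components.

\subsection{A coaction of the symmetric algebra}

\begin{lemma}\label{dots}
In $\fl(W,L)$, the effect of a dot on a filling depends only on the components $S,S'$ of the surface which contain its ends. Denote it by $\xi_{SS'}$. These operations commute, and
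\[
\xi_{SS}=0,\qquad\xi_{SS'}+\xi_{S'S''}=\xi_{SS''},\qquad\xi_{SS'}^2=0 .
\]
\end{lemma}

\begin{proof}
Join three trivial disks in a ball by the sides of a triangle. The three dots give classes in $\hfl_{-1}(U_3)\cong\F^2$. Capping off the $j$th component kills exactly the class whose dot misses the $j$th disk. So the classes are distinct and nonzero, and their sum is zero. Thus dots are additive under concatenation of arcs, in whichever direction the concatenation is pushed off the middle sheet. In particular, an arc may be passed through the surface. Since $\pi_1(W)=1$, a dot depends only on its endpoints.

Next, suppose the endpoints are joined by an arc across one region of the surface. A neighborhood of this arc is a ball meeting the surface in a trivial disk with two dividing arcs. The four-pointed unknot on its boundary has two Floer generators, in different Alexander gradings, and the disk induces one of them. A dot preserves $A$ and lowers $M$, so it gives zero. By additivity, $\xi_{SS}=0$.

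Finally, dots along disjoint arcs commute, and two parallel dots give a class in $\hfl_{-2}(U_2)=0$.
\end{proof}

Fix a retraction $\pi:H_2(W,L;\F)\to H_2(W;\F)$. Each component $S$ of a filling $\mathcal F$, capped off inside the input balls, gives a class $h_S=\pi[S]$. Let $\xi_S$ be the dot from $S$ to the component which meets the marked component of $L$. Define
\begin{equation}\label{D}
D:\fl(W,L,\alpha)\to\fl(W,L,\alpha)\otimes\Sy(W),\qquad D[\mathcal F]=\prod_S(1+h_S\xi_S)\,\mathcal F .
\end{equation}

To see that $D$ is well defined, replace the contents of a ball by a label. A component inside the ball has $h_S=0$. Any other component is cut into pieces whose classes add up to $h_S$, and dots to these pieces are all dots to $S$. Place the dots outside the ball. The two products then agree, because
\[
(1+h\xi)(1+h'\xi)=1+(h+h')\xi .
\]
The same identity shows that
\begin{equation}\label{coass}
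(D\otimes1)D=(1\otimes\Delta)D,
\end{equation}
where $\Delta$ is the algebra map with $\Delta(h)=h\otimes1+1\otimes h$.

\subsection{Boundary sums}
Let $X$ be simply connected with boundary $S^3$. Join $(W,L)$ and $(X,U)$ at a dividing point on the marked component. This gives a map
\[
\fl(W,L)\otimes\fl(X,U)\to\fl(W\natural X,L),\qquad x\otimes y\mapsto x\#y .
\]
If we use the retraction $\pi\oplus\mathrm{id}$ on $W\natural X$, then $D(x\#y)=D(x)\#D(y)$. The next lemma adapts the neck-cutting argument of Manolescu and Neithalath \cite{MN22}.

\begin{lemma}\label{glue}
This map is surjective. Moreover, for each $\s\in\spc(X)$ there is a linear map $\rho_\s:\fl(W\natural X,L)\to\fl(W,L)$ with $\rho_\s(x\#y)=\ev_\s(y)\,x$.
\end{lemma}

\begin{proof}
After an isotopy, a filling is a product near the separating $3$-ball. It meets that ball in a tangle with two ends, every component of which meets the dividing set. Thicken the $3$-ball to an input ball. Its link is a connected sum, with one summand on each side. By Lemma \ref{sum}(1), the filling is equivalent to a sum of fillings with two input balls in its place, joined by a single band. These have the form $x\#y$.

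For the second claim, we may take all fillings and relations to be standard in a fixed collar of the boundary. Choose a $3$-sphere parallel to $\partial X$ which meets the surface $L\times I$ in this collar. Put a filling in general position, with its input balls off the sphere and with every circle of intersection meeting the dividing set. Replace the copy of $X$ bounded by the sphere with an input ball, labelled by $\ev_\s$ of its contents.

The result is unchanged by relations supported on either side of the sphere. By the composition law, it is also unchanged if we use a parallel sphere. Input balls can be shrunk and isotopies can be fragmented, so all relations follow from those supported in small balls. Each small ball misses some parallel sphere. Hence this defines $\rho_\s$, and the formula is immediate.
\end{proof}

\section{Dotted annulus cobordism maps and $\fl$ of $2$-handlebodies}\label{sec4}

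In this section $W$ is obtained by attaching $2$-handles to $B^4$ along a framed link $K=K_1\cup\dots\cup K_r$, and $L$ is nonempty. Thus $\F[H_2(W)]=R$ and $\Sy(W)=\F[x_1,\dots,x_r]$.

\subsection{The twisted $2$-handle map}
Let $N_i=S^1\times D^2$ be a framed neighborhood of $K_i=S^1\times0$, disjoint from $L$. We perform the surgery in a much smaller neighborhood of $K_i$. Fix a disk $D'$ in the interior of $D^2$, away from the surgery. A \emph{strand} is a circle $S^1\times\{\mathrm{pt}\}\subset S^1\times D'$. A \emph{cable} is a link $J$ consisting of $L$ together with $a_i$ positively and $b_i$ negatively oriented strands in each $N_i$.

Capping the strands with cores of the handles gives a map
\[
\kappa:\hfl(S^3,J)\to\fl(W,L,\alpha),
\]
where $\alpha$ corresponds to $a-b\in\Z^r$. We fix $\alpha$.

\begin{theorem}[{\cite[Theorem 1.1]{Che22}}]\label{chen}
The maps $\kappa$ identify $\fl(W,L,\alpha)$ with the quotient of $\bigoplus_J\hfl(S^3,J)$ by the following relations.
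\begin{enumerate}
\item A class is identified with its image under an orientation-preserving braid of the strands, and under moving the basepoints around a strand.
\item For $v\in\hfl(S^3,J\sqcup U)$, the image of $v$ under the death of $U$ is identified with its image under the pair of pants from $U$ to two oppositely oriented strands.
\end{enumerate}
\end{theorem}

Take $\eta_i$ to be a meridian on $\partial N_i$. Inverting the isomorphism of Lemma \ref{twist}(2) and then applying the $2$-handle map gives
\[
F:\hfl(S^3,J)\to H(Y,J).
\]
This commutes with all link cobordisms that avoid $K\cup\eta$.

In $Y$, the knot $\eta_i$ is isotopic to the boundary of the $i$th cocore. So $H(Y,J)\cong\HH(W,J)$ by Lemma \ref{twist}(1). We index the summands as for the usual twisted cobordism maps \cite{OS06}. Namely, adding a triply periodic domain of class $h\in H_2(W)$ to a triangle multiplies its weight by $t^h$ and changes its $\spc$ structure by the Poincar\'e dual of $h$. So a generator together with a monomial determines an element of $\spc(W)$. With this indexing, $F_\s$ takes values in the summand labelled $\s$, and link cobordisms avoiding $K\cup\eta$ preserve the summands.

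In $Y$, each $S^1\times D'$ is an unknotted, $0$-framed solid torus in a ball inside the surgered $N_i$. Join these balls to the marked component of $L$, to get one ball which misses $\eta$ and meets $L$ in a short arc. All dots on strands will be taken in this ball. If $J$ has $n$ strands, Lemma \ref{sum}(2) gives
\begin{equation}\label{split}
H(Y,J)=H(Y,L)\otimes V^{\otimes n},
\end{equation}
where $T$ stands for a birth and $B$ for a birth dotted to $L$. Coordinates in $V^{\otimes n}$ are read off by capping with dotted and undotted disks. Hence cobordisms between cables act on \eqref{split} as follows.
\begin{itemize}
\item A braid permutes the factors.
\item A dot from a strand to $L$ acts on its factor by $T\mapsto B\mapsto0$.
\item An annulus creating two oppositely oriented strands inserts $T\otimes B+B\otimes T$. If it is dotted to $L$, it inserts $B\otimes B$.
\end{itemize}

The relations of Theorem \ref{chen} become isotopies in $Y\times I$ once the strands are capped with disks. So there is a well-defined map
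\[
\tev:\fl(W,L,\alpha)\to\HH(W,L),\qquad\tev(\kappa v)=(1\otimes\epsilon^{\otimes n})F(v).
\]
If $b_1(Y)=0$, setting $t_i=1$ identifies each summand of the target with $\hfl(Y,L,\s|_Y)$, and $\tev=\bigoplus_\s\ev_\s$ by Lemma \ref{twist}(2).

We now define a cobordism $P^{(k)}$ from a cable $J$ to a cable $J_k$. In each $N_i$ it creates $k$ pairs of oppositely oriented strands by $k$ annuli. The first annulus is dotted to $L$, and we call one of its boundary strands $K_i^*$. Each later annulus is created next to $K_i^*$ and dotted to it. Capping the annuli gives dotted trivial spheres, so
\begin{equation}\label{Pk}
\kappa P^{(k)}=\kappa,\qquad P^{(k)}y=y\otimes B^{\otimes2rk}\quad\text{for }y\in H(Y,J).
\end{equation}

\begin{theorem}\label{local}
For every cable $J$, the $2$-handle map induces an isomorphism
\[
F:\varinjlim_k\hfl(S^3,J_k)\to\varinjlim_kH(Y,J_k).
\]
\end{theorem}

We first deduce the computation of $\fl$, and then prove Theorem \ref{local} in Section \ref{triangles}.

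\subsection{Proof of Theorem \ref{main} for $2$-handlebodies}\label{handlebody}
Put $\Theta=(\tev\otimes1)D$. To begin with, let $\pi$ be the retraction which counts intersections with the cocores. Let $m:V^{\otimes n}\to\Sy(W)$ send a word in $T$ and $B$ to the monomial with one factor $x_i$ for each $T$ on a strand in $N_i$. The product \eqref{D} for $\kappa v$ has one factor $1+x_i\xi$ for each core of the $i$th handle. Since $\epsilon(1+x_i\xi)$ sends $B$ to $1$ and $T$ to $x_i$,
\begin{equation}\label{Theta}
\Theta\kappa=(1\otimes m)F .
\end{equation}

Reserve a subdisk of $D'$ for the cobordisms $P^{(k)}$, and let $J$ be a cable whose strands avoid it. Given $y\in H(Y,J)$, Theorem \ref{local} provides $k$ and $v$ with $F(v)=P^{(k)}y$. The image of $v$ in the direct limit is unique. By \eqref{Pk} and \eqref{Theta}, setting $\bar\kappa(y)=\kappa(v)$ defines a linear map with
\begin{equation}\label{kbar}
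\bar\kappa F=\kappa,\qquad\Theta\bar\kappa=1\otimes m .
\end{equation}

Let $G$ be an orientation-preserving braid, an annulus dotted to $L$, or an undotted annulus, placed away from the reserved subdisk. Then $G$ commutes with $F$ and $P^{(k)}$, so $\bar\kappa(Gy)=\kappa(Gv)$. This equals $\bar\kappa(y)$ in the first two cases and zero in the third. Thus, for $g\in H(Y,L)$ and a word $\omega$, the class $\bar\kappa(g\otimes\omega)$ is unchanged by three moves within any $N_i$:
\begin{itemize}
\item permuting the letters on strands of the same orientation;
\item inserting $B\otimes B$ on a pair of opposite strands;
\item exchanging $T\otimes B$ with $B\otimes T$ on such a pair.
\end{itemize}
Any two words with the same monomial are related by these moves, and every monomial occurs. So the maps $\bar\kappa$ descend to one map $\HH(W,L)\otimes\Sy(W)\to\fl(W,L,\alpha)$. By \eqref{kbar}, it is surjective and has left inverse $\Theta$. Hence $\Theta$ is an isomorphism.

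Changing $\pi$ composes $D$ with an involution $\prod_j(1+h_j\xi_j)$, where $h_j\in H_2(W;\F)$ and $\xi_j$ is a dot in the boundary collar from the $j$th component of $L$ to the marked one. These dots commute with $\tev$. So $\Theta$ is an isomorphism for every $\pi$.\qed

\medskip
We will also need to know which summands a given filling can hit.

\begin{lemma}\label{support}
Let $\mathcal F$ be a filling of class $\alpha$ with a disk component $S$, such that $[S]\neq0$ and $\partial S$ lies on an input ball. Suppose that the label has Alexander grading $a$ with respect to $\partial S$. Then the $\s$-component of $\tev[\mathcal F]$ vanishes unless
\[
2a+\langle c_1(\s),[S]\rangle-\alpha\cdot[S]=0 .
\]
\end{lemma}

\begin{proof}
Isotope $\mathcal F$ to be standard outside the $0$-handle, and make that handle an input ball. Then $[\mathcal F]=\kappa(v)$. By \eqref{grA}, $v$ has total Alexander grading $a$ on the strands coming from $S$. In $Y$ these strands are split unknots, so their Alexander gradings vanish. Now apply \eqref{grA} to $F_\s$. For $2$-handles this formula is an identity for homotopy classes of triangles. It is therefore unaffected by the weights, and it needs Seifert surfaces only for the strands in question.
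\end{proof}

\subsection{Holomorphic triangles and the mapping cone}\label{triangles}
We now prove Theorem \ref{local}. The diagrams below are those used for contact $2$-handles by Juh\'asz and Zemke \cite{JZ20}. The maps $\psi_u,\psi_v$ that appear play the role of bypass maps. Mapping cones of this kind occur in \cite[Section 11.2]{LOT18} and in \cite{Eft18,EVZ17,LY25}.

Let $s$ be the Alexander multigrading of $\eta$ specified in Lemma \ref{twist}(2). It does not depend on $k$. Direct limits commute with kernels, so it suffices to show that the $2$-handle map
\begin{equation}\label{goal}
\varinjlim\widetilde H(S^3,J_k)_s\to\varinjlim\widetilde H(Y,J_k)
\end{equation}
is an isomorphism, and then to restrict to the common kernel of the maps $t_i^{-1}\Phi_{p_i}$. For $k\geq1$, let $P$ be the cobordism from $J_k$ to $J_{k+1}$. The constructions are the same for each handle, so we usually drop the index $i$.

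\medskip
\noindent\emph{Step 1. Diagrams for $P$.}
Choose an admissible diagram $(\Sigma,\bm\alpha,\bm\beta)$ for $(S^3,J_1\cup\eta)$ on which the $K_i^*$ are disjoint simple closed curves, with surface framings equal to the handle framings. This is arranged by adding kinks to a projection and stabilizing at its crossings. The basepoints $w,z$ cut $K^*$ into an arc $e_\alpha$ missing $\bm\alpha$ and an arc $e_\beta$ missing $\bm\beta$. Let $K^*\times[-1,1]$ be a neighborhood of $K^*$ in $\Sigma$.

To pass from $J_k$ to $J_{k+1}$, take $0<y_1<y_2$ very small, and let $E$ be a thin neighborhood of the rectangle $e_\alpha\times[y_1,y_2]$. Make four moves.
\begin{enumerate}
\item[(a)] Push the $\beta$-curves off $E$, past its end near $z$. Now $E$ lies in the region of $w$.
\item[(b)] Insert a four-pointed unknot in $E$. Its basepoints are the corners of the rectangle. It has two $\alpha$-circles around the sides $e_\alpha\times y_j$, and two small $\beta$-circles around the other sides.
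\item[(c)] Return the old $\beta$-curves to their places by sliding them over the small circle near $z$.
\item[(d)] Replace the two small circles by circles around the arcs $e_\beta\times y_j$. This is the band move along $e_\beta\times[y_1,y_2]$.
\end{enumerate}
By Lemma \ref{sum}(2), the birth in (b), dotted to $K^*$, is a map $\mathbf x\mapsto\mathbf x\otimes\theta$. Each of the other moves is a triangle map with a distinguished cycle $\vartheta$ as second input, for a triple $(\bm\alpha,\bm\beta,\bm\beta')$ in which $\bm\beta$ and $\bm\beta'$ both miss $e_\beta$. The composite induces $P$.

All these diagrams are admissible. Indeed, the new curves bound disks which cover no old region, so the old part of a nonnegative periodic domain vanishes. Each new disk contains a blocked basepoint and also a point lying in no other new disk, so the rest vanishes too.

\medskip
\noindent\emph{Step 2. Diagrams for the surgery.}
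Attach a tube to $\Sigma$ with feet at $w$ and $z$. Close up $e_\alpha$ and $e_\beta$ by parallel arcs over the tube, to get curves $\alpha^*$ and $\beta^*$. They cut the tube into two strips. Move $w$ and $z$ into the strip on the side $y>0$, and let $\mu^*$ be a belt circle separating them. Adding $\alpha^*$ and $\mu^*$ to the diagram is a stabilization, which changes neither the complexes nor the triangle maps. Replacing $\mu^*$ by $\beta^*$ performs the surgery on $K_i$.

Push $\beta^*$ across $\alpha^*$ through the other strip. This creates a bigon. Let $c$ be the vertex at which the bigon ends. Choose coordinates near $c$ in which $\alpha^*$ is the horizontal axis, $\beta^*$ is the vertical axis, and the second and fourth quadrants lie in the blocked strip. Mark points $u=(2,\frac12)$ and $v=(-1,-1)$ in the other two quadrants. We analyze three kinds of nonnegative domains from $\mathbf x$ to $\mathbf y$ that avoid the blocked basepoints. Square brackets denote indicator functions.

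\emph{Disks.} The corner relation at $c$ is
\begin{equation}\label{corner}
n_u+n_v=[c\in\mathbf y]-[c\in\mathbf x].
\end{equation}
If $c\in\mathbf x$, then $c\in\mathbf y$ and the domain vanishes near a belt circle through $c$. It then has no boundary on $\alpha^*\cup\beta^*$, so it is a domain of the diagram without the tube.

\emph{Triangles from Step 1.} Take the translate $\beta^{*\prime}$ to be, locally, the line through $c'=(1,0)$ and $\theta^+=(0,-1)$. Since $e_\beta$ misses $\bm\beta\cup\bm\beta'$, the distinguished cycle becomes $\vartheta\times\theta^+$. Let $\tau$ be the small triangle with vertices $c,\theta^+,c'$. Let $f$ and $f'$ be the regions between $\beta^*$ and $\beta^{*\prime}$ in the first and third quadrants. The relations at $c$, $c'$ and $\theta^+$ are
\[
n_\tau-n_f-n_v=[c\in\mathbf x],\qquad n_\tau+n_u-n_f=[c'\in\mathbf y],\qquad n_\tau+n_{f'}-n_v=1 .
\]
The first two give \eqref{corner} again, with $c'$ in place of $c$ for $\mathbf y$. If $c\in\mathbf x$, then $n_u=n_v=n_f=n_{f'}=0$ and $n_\tau=1$.

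\emph{Triangles for the $2$-handle.} Take $\mu^*$ to be, locally, the line through $(-1,0)$ and $(0,-1)$. It cuts a small triangle $\tau$ off the third quadrant. Every input contains the point $\alpha^*\cap\mu^*$, since $\mu^*$ meets no other $\alpha$-curve. The relations there and at $c$ are
\[
n_\tau-n_v=1,\qquad n_\tau+n_u=[c\in\mathbf y].
\]
So $n_\tau=1$, $n_u=n_v=0$ and $c\in\mathbf y$.

In each of the last two cases we have found that the domain is the disjoint union of $\tau$ and a domain of the diagram without the tube. The holomorphic curve counts therefore agree. The same relations with zero on the right show that a nonnegative periodic domain comes from the diagram without the tube. So the new diagrams are admissible.

Let $C_k^j$ be the weighted complex for $J_k\cup\eta$ with tubes for the first $j$ handles. Then $C^0_k$ computes $\widetilde H(S^3,J_k)$ and $C^r_k$ computes $\widetilde H(Y,J_k)$. We have shown that $C_k^{j-1}$ is the subcomplex of $C^j_k$ spanned by the generators containing $c_j$, and that the inclusion $C^0_k\subset C^r_k$ induces the $2$-handle map. Put $\bar C_k^j=C^j_k/C^{j-1}_k$. By \eqref{corner},
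\begin{equation}\label{cone}
C^j_k=\mathrm{Cone}\bigl(\psi_u+\psi_v:\bar C^j_k\to C_k^{j-1}\bigr),
\end{equation}
where $\psi_u$ and $\psi_v$ count the disks with $(n_{u_j},n_{v_j})=(1,0)$ and $(0,1)$ respectively.

The chain map $P$ also satisfies \eqref{corner}, and it restricts to the map $P$ on $C^{j-1}_k$. Hence it respects \eqref{cone}. It also induces chain maps on $\mathrm{Cone}(\psi_u)$ and $\mathrm{Cone}(\psi_v)$, which are the complexes obtained by blocking $v_j$ and $u_j$ respectively.

\medskip
\noindent\emph{Step 3. Both $\psi_u$ and $\psi_v$ are isomorphisms in the limit.}
The point $v_j$ can be reached from the region of $w_j$ by crossing only $\alpha_j^*$, and also by crossing only $\beta_j^*$. These two arcs close up to a belt circle of the tube. So if we move $z_j$ to $v_j$, we get a link diagram in which $K_j^*$ is replaced by the dual knot of $K_j$, with one of its orientations. The complex of this diagram is $\mathrm{Cone}(\psi_u)$.

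After the surgery, the new strands in $N_j$ are meridians of this dual knot. The moves of Step 1 create them by an annulus. By Lemma \ref{sum}(2), the annulus is dotted to the component carrying $w_j$, which is now the dual knot. So by Lemma \ref{belt}, $P$ is zero on the homology of $\mathrm{Cone}(\psi_u)$. The same argument applies to $\mathrm{Cone}(\psi_v)$. Since direct limits are exact,
\[
\psi_u,\psi_v:\varinjlim H_*(\bar C_k^j)\to\varinjlim H_*(C^{j-1}_k)
\]
are both isomorphisms.

\medskip
\noindent\emph{Step 4. A grading that separates them.}
A Seifert surface for $\eta_i$ in $S^3$ meets the stabilized Heegaard surface in a $1$-chain from $p_i$ to $q_i$. Its intersection number with a curve is the linking number of that curve with $\eta_i$. This is $\pm1$ for $\beta_i^*$ and its translates, and zero for every other attaching curve. Add or subtract the short arc from $w_i$ to $u_i$ across $\beta_i^*$. This gives a $1$-chain $\lambda_i$ which has zero intersection number with each attaching curve.

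On each attaching curve there is therefore a step function which jumps by the intersection sign at each crossing with $\lambda_i$. It follows that, for a domain $\phi$, the number $\partial\phi\cdot\lambda_i$ is a sum of contributions from the corners of $\phi$. So there is an integer-valued function $g_i$ on generators such that, for disks avoiding the blocked basepoints,
\[
n_{q_i}(\phi)\mp n_{u_i}(\phi)=g_i(\mathbf x)-g_i(\mathbf y).
\]
Extend it by $g_i(t^a\mathbf x)=a_i+g_i(\mathbf x)$.

On the diagrams without tubes, $g_i$ is the Alexander grading of $\eta_i$ up to a constant. In particular, the cycles $\theta$ and $\vartheta$ are homogeneous. So we can normalize the constants so that the displayed formula also holds for the maps composing $P$, and so that the grading $s$ on $C^0_k$ corresponds to $g_1=\dots=g_r=0$. Then every curve we count changes $g_i$ by $\pm n_{u_i}$.

\medskip
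\noindent\emph{Step 5. Conclusion.}
For $i>j$, the function $g_i$ is a grading on $C_k^j$. Let $\mathcal M^j$ be the part of $\varinjlim H_*(C_k^j)$ with $g_{j+1}=\dots=g_r=0$. The map \eqref{goal} is the composite $\mathcal M^0\to\dots\to\mathcal M^r$.

Restrict \eqref{cone} to $g_{j+1}=\dots=g_r=0$. Its two terms are further graded by $g_j$. Write their limit homologies as $\bigoplus_{n}\bar{\mathcal N}_n$ and $\bigoplus_n\mathcal N_n$, so that $\mathcal N_0=\mathcal M^{j-1}$. By Steps 3 and 4, the maps
\[
\psi_v:\bar{\mathcal N}_n\to\mathcal N_n,\qquad\psi_u:\bar{\mathcal N}_n\to\mathcal N_{n\pm1}
\]
are isomorphisms for all $n\in\Z$. Hence $\psi_u+\psi_v$ is injective on the direct sum, and $\mathcal N_0$ maps isomorphically onto its cokernel. By the long exact sequence of \eqref{cone}, this cokernel is $\mathcal M^j$. So each map $\mathcal M^{j-1}\to\mathcal M^j$ is an isomorphism. This proves Theorem \ref{local}.\qed

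\section{Stabilization and $\fl$ of simply connected $4$-manifolds}\label{sec5}

\subsection{Proof of Theorem \ref{main}}\label{general}
Choose a handle decomposition of $W$ with one $0$-handle and no $4$-handle. Surgery on a circle through a $1$-handle trades it for a $2$-handle. Since $Y$ is connected, the same applies to the $3$-handles, viewed upside down. All these circles are null-homotopic, so each surgery is a connected sum with an $S^2$-bundle over $S^2$ \cite[Section 5.2]{GS99}. Thus $Z=W\natural X$ is a $2$-handlebody, where $X$ is a punctured connected sum of such bundles. Section \ref{handlebody} gives isomorphisms $\Theta_X$ and $\Theta_Z$. On $Z$ we use the retraction $\pi\oplus\mathrm{id}$.

The space $\fl(X,U,0)$ has the basis $y_{\s,m}=\Theta_X^{-1}(1_\s\otimes m)$, where $\s\in\spc(X)$ and $m$ is a monomial in $\Sy(X)$. By \eqref{coass},
\[
Dy_{\s,m}=y_{\s,1}\otimes m+(\text{terms of lower degree in the second factor}).
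\]
For $x\in\fl(W,L,\alpha)$, define $\Theta_\s(x)=\Theta_Z(x\#y_{\s,1})$. Since $D(x\#y)=D(x)\#D(y)$, this lies in $\HH(Z,L)\otimes\Sy(W)$, and
\begin{equation}\label{lead}
\Theta_Z(x\#y_{\s,m})=\Theta_\s(x)\,m+(\text{terms of lower degree in }\Sy(X)).
\end{equation}

Write $y_{\s,1}=\kappa(v)$ for a cable with at least one strand on each handle of $X$. By \eqref{grA}, different $\spc$ structures on $X$ see different Alexander multigradings of the strands. By \eqref{Theta}, we may therefore take $v$ homogeneous, in the multigrading seen by $\s$. The cores are then disk components of $x\#y_{\s,1}$ whose classes span $H_2(X)$. By Lemma \ref{support}, $\Theta_\s$ takes values in the summands indexed by those $\mathfrak t\in\spc(Z)$ with $\mathfrak t|_X=\s$. These summands form a copy of $\HH(W,L)$, so we have
\[
\Theta_\s:\fl(W,L,\alpha)\to\HH(W,L)\otimes\Sy(W).
\]

This map is injective, because $\Theta_Z$ is injective and $\rho_\s(x\#y_{\s,1})=x$. To prove surjectivity, let $g$ lie in its target. By Lemma \ref{glue},
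\[
\Theta_Z^{-1}(g)=\sum_{\s',m}x_{\s',m}\#y_{\s',m}.
\]
Let $m$ have maximal degree among the monomials with some $x_{\s',m}\neq0$. If $m\ne1$, then \eqref{lead} gives $\sum_{\s'}\Theta_{\s'}(x_{\s',m})=0$. This is impossible, because the maps $\Theta_{\s'}$ are injective and take values in different summands. So only $m=1$ occurs, and $g=\Theta_\s(x_{\s,1})$.

Take $\Theta=\Theta_\s$ for any $\s$. It equals $(\tev\otimes1)D$, where $\tev(x)=\tev_Z(x\#y_{\s,1})$. If $b_1(Y)=0$, the composition law and $\ev_\s(y_{\s,1})=1$ show that $\tev$ is the direct sum of the evaluation maps of $W$.\qed

\subsection{Proof of Theorem \ref{empty}}
For $x\in\fl(W,U)$, let $\bar x\in\fl(W)$ be obtained by capping off $U$. Let $\Omega x=\bar x\sqcup S_*$, where $S_*$ is a trivial disk bounding $U$. Note that $\Omega^2=0$, since $\Omega^2x$ contains a trivial sphere.

We claim that $x\mapsto\bar x$ identifies $\mathrm{coker}\,\Omega$ with $\fl(W)$. It kills $\Omega x$, again because of a trivial sphere. For a filling $\mathcal F$ of $(W,\varnothing)$ and a component $S$ of its surface, the class $\xi_{SS_*}(\mathcal F\sqcup S_*)$ caps off to $\mathcal F$. So capping is surjective. By Lemma \ref{dots}, replacing $S$ by $S'$ changes this class by $(\xi_{SS'}\mathcal F)\sqcup S_*$, which lies in the image of $\Omega$. The dot can be placed outside the ball of any given relation. Hence we get a well-defined map $\fl(W)\to\mathrm{coker}\,\Omega$. It is inverse to capping, because a dot is a tube.

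Next we compute $D\Omega$. Let $\zeta$ be the dot from $S_*$ to the component which has been capped, so that $\zeta\Omega=\mathrm{id}$. In \eqref{D} for $\Omega\mathcal F$, each $\xi_S$ is replaced by $\xi_S+\zeta$. Put $\Pi=\prod_S(1+h_S\xi_S)$. Using $\zeta^2=\xi_S^2=0$ and $\sum_Sh_S=\alpha$, we get
\[
\prod_S(1+h_S\xi_S+h_S\zeta)=\Pi+\zeta\sum_Sh_S(1+h_S\xi_S)\Pi=\Pi+\zeta(\alpha+Q)\Pi .
\]
Therefore
\begin{equation}\label{Omega}
D\Omega=\bigl(\Omega\otimes1+1\otimes(Q+\alpha)\bigr)D .
\end{equation}

For a $2$-handlebody we have $\tev\,\Omega=\Phi\,\tev$ by functoriality, and so $\Theta\Omega=(\Phi+Q+\alpha)\Theta$. In particular, $\Omega y_{\s,1}=0$ in the notation of Section \ref{general}. For general $W$, the class $\overline{x\#y}$ consists of $\bar x$ and $\bar y$ joined by a dot. Additivity of dots then gives $\Omega(x\#y)=\Omega x\#y+x\#\Omega y$. Hence $\tev\,\Omega=\Phi\,\tev$ holds for $W$ as well, and \eqref{Omega} gives the stated cokernel.

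Finally, the gradings of a filling are defined in \cite{Che22} by
\[
M=\chi(\Sigma_{\mathbf w})+\sum M(v_i),\qquad A=\frac{\chi(\Sigma_{\mathbf w})-\chi(\Sigma_{\mathbf z})}2+\sum A(v_i).
\]
For $j=0$, \eqref{gradings} is \eqref{grw} and \eqref{grA} applied to $\ev_\s$. The $\mathrm{Sym}^j$ part of $\Theta$ involves $j$ dots, each of bidegree $(-1,0)$. Capping off $U$ preserves both gradings.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{vanish}]
Suppose a sphere meets $L$ once. Then $(Y,L)$ has a split summand $(S^1\times S^2,S^1\times\mathrm{pt})$. With two basepoints, this summand has an admissible genus one diagram with disjoint $\alpha$- and $\beta$-curves. Extra basepoints only add tensor factors. So $\HH(W,L)=0$.

Suppose $L\neq\varnothing$ and there is no such sphere. Each prime summand of the exterior of $L$ is then either closed, or irreducible with incompressible meridians. A closed summand has $\widehat{\mathrm{HF}}\neq0$ by \cite[Theorem 1.2]{AL19}. The other summands are taut with their meridional sutures, so they have nonzero sutured Floer homology by \cite[Theorem 1.4]{Juh08}. The connected sum formula \cite[Proposition 9.15]{Juh06} gives $\hfl(Y,L)\neq0$. An acyclic finitely generated free complex over $\F[H_2(W)]$ remains acyclic under specialization, since this ring has finite global dimension. So $\HH(W,L)\ne0$, and Theorem \ref{main} applies.

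For $L=\varnothing$, we have $\fl(W,\varnothing,\alpha)=\mathrm{coker}\,\Omega$ with $\Omega^2=0$. Such a cokernel has at least half the dimension of $\fl(W,U,\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trace}]
The exterior of $K_n$ is the exterior of $K$, which has $H_2=0$. So the twisting is trivial, and $\HH(X_n(K),K_n)\cong\widehat{\mathrm{HFK}}(S^3_n(K),K_n)\otimes\F[t^{\pm1}]$. The meridian of $K_n$ bounds a disk in this exterior only when $(K,n)=(U,0)$. No sphere meets a local unknot exactly once. Now apply Theorem \ref{main} and Corollary \ref{vanish}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AGL}]
Here $\Phi=0$ and $(Q+\alpha)x^j=(j+\alpha)x^{j+1}$. So for each $\s$ the cokernel has the basis $x^j$, $j\in I_\alpha$. For $\CP$, let $c$ be the value of $c_1(\s)$ on the generator. The substitution $\mathbf j=(\alpha-c)/2$ turns our formula into \cite[Conjecture 1.6]{AGL26}.

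In general, reverse the orientation of $X_n(K)$ and conjugate $\s$. By \eqref{gradings}, this sends the bigrading $(M,A)$ of a generator with $j=0$ to $(3-M,-A)$. The same rule turns \cite[Theorem 1.5]{AGL26} into \cite[Conjecture 1.10]{AGL26}. For a negative framing, the Maslov gradings are bounded below and have finite multiplicities. So the graded dimension determines the bigradings of the generators with $j=0$, and their theorem together with \eqref{gradings} implies their conjecture.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exotic}]
Apply Theorem \ref{empty} with $Y=S^3$. Then $\Phi=0$ and $d=0$, and $c_1$ identifies $\spc(W)$ with the characteristic vectors of the intersection form.
\end{proof}

\section{Further Questions}\label{sec6}

Simple connectivity was used twice: to make dots independent of their arcs, and to remove $1$- and $3$-handles by stabilization. We do not know whether nonvanishing survives without it.

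\begin{question}
Is $\fl(W,U)\neq0$ for every $4$-manifold $W$ with connected boundary?
\end{question}

For $b_1(Y)=0$, the isomorphism $\Theta$ is built from link Floer cobordism maps with dots. So the class of a surface in $\fl(W,L)$ still carries the information in those maps, even though the module itself is determined by the boundary and by homological data. Lemma \ref{belt} relies on blocking the basepoints of the meridians, so other versions of the theory, as proposed in \cite{AGL26}, may behave differently.

\begin{question}
Can a lasagna module built from the minus or the full version of link Floer homology distinguish homeomorphic closed simply connected $4$-manifolds?
\end{question}

\end{document}
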